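\documentclass[12pt]{amsart}

\title{A Short Proof of the Kurosh-Type Theorem for Type III Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\maketitle

\section{Introduction}

In \cite{as}, Asher extended Ozawa's Kurosh-type theorem \cite{oz} to a free product $M$ of semiexact $\text{II}_1$ factors $M_i$ taken with respect to arbitrary faithful normal states. His main result, Theorem 4.1 of that paper, concerns an injective $\text{II}_1$ subfactor $Q \subseteq M$ with expectation. If $Q' \cap M$ is non-injective, then a partial isometry conjugates $Q$ into one of the $M_i$.

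Two routes to such results are known. The $C^*$-algebraic one, taken in \cite{oz} and \cite{as}, relies on the exactness of reduced free products, a nuclearity theorem proved with free products of completely positive maps, and Kirchberg's theorem that exactness implies local reflexivity. Its recent forms \cite{dp}, \cite{ty} assume weak exactness and use the theory of relative biexactness. The other route is Popa's deformation/rigidity theory, which needs no exactness; see \cite{pe}, \cite{ch} and, for a general statement, Theorem 4.4 of Houdayer and Ueda \cite{hu}. For non-tracial states it passes to the continuous core, applies a spectral gap argument to a malleable deformation, and then uses a semifinite version of the intertwining arguments of \cite{ipp}.

In this paper we will give a proof that needs neither set of tools. We begin, as Ozawa does, by averaging over $Q$. This produces a positive functional on $\B(L^2(M))$, and we look at the copies of $\B(L^2(M_i))$ in its GNS representation. If $Q$ cannot be conjugated into any $M_i$, a Cauchy--Schwarz estimate shows that these type I factors act \emph{normally} on the subspace they generate from the cyclic vector. Their joint commutant is then the fixed point set of a single completely positive map, so it is injective, and injectivity passes to $Q' \cap M$. Apart from basic facts about free products and standard forms, we quote only two results, both in \cite{co}: a separable injective $\text{II}_1$ factor is hyperfinite, and the commutant of an injective von Neumann algebra is injective. Semiexactness is not needed.

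Our contribution is the argument just described. The $C^*$-algebra $B$ on which it runs is essentially Hasegawa's analogue \cite{ha} of the crossed product of the compactified Bass--Serre tree. The fixed point description imitates a familiar one for representations of Cuntz algebras, for which see \cite{bjkw}. Lemma \ref{control} and Proposition \ref{intertwine} are versions of known results, proved here in full. Finally, the partial isometry in \cite{as} is called maximal. This word needs care when $Q' \cap M$ is not a factor, and we discuss it after the proof of Theorem \ref{main}.

\section{Reduced Free Product}

Let $M_1,\dots,M_l$ be $\text{II}_1$ factors with traces $\tau_i$ and faithful normal states $\varphi_i$. As in \cite{as}, they are assumed to have separable preduals. Put $H_i = L^2(M_i,\varphi_i)$, let $p_i \in \B(H_i)$ be the projection onto the line through the state vector, and put $H_i^0 = (1-p_i)H_i$. The free product $(M,\varphi)$ of the $(M_i,\varphi_i)$, see \cite{vo}, is in standard form on
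$$H = \mathbb{C}\xi \oplus \bigoplus_{n \ge 1}\ \bigoplus_{i_1 \ne i_2 \ne \dots \ne i_n} H_{i_1}^0 \otimes \cdots \otimes H_{i_n}^0 .$$
We refer to elementary tensors as words. The action on the first letter gives representations $\lambda_i : \B(H_i) \to \B(H)$, and we identify $M_i$ with $\lambda_i(M_i)$. The modular conjugation $J$ reverses words, so the right action $\eta a = Ja^*J\eta$ of $M_i$ is the corresponding action on the last letter. The projection $e_i$ onto $H_i = \mathbb{C}\xi \oplus H_i^0$ defines a faithful normal conditional expectation $E_i : M \to M_i$ by $e_ixe_i = E_i(x)e_i$.

Let $q_i = \lambda_i(1-p_i)$ be the projection onto the words beginning in $H_i^0$, so that $1 - \sum_i q_i$ is the projection $P_\xi$ onto $\mathbb{C}\xi$. Let $A$ be the $*$-algebra generated by the $M_i$, and put
$$B = C^*(A,q_1,\dots,q_l) \subseteq \B(H).$$
Since $M_ip_iM_i$ spans a dense subspace of $\K(H_i)$, we have $\lambda_i(\K(H_i)) \subseteq B$. The right action of $M_j$ commutes with $q_i$ if $j \ne i$, and with $q_i + P_\xi$ if $j = i$. Hence
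\begin{equation}\label{compact}
[B, JM_jJ] \subseteq \K(H) \quad \text{for all } j.
\end{equation}

For the next two lemmas, let $\pi$ be a unital, possibly non-normal, representation of $\B(H)$ on a Hilbert space $K$. Let $d_i \in \pi(\B(H))''$ be the projection onto the common kernel of $\pi(\lambda_i(\K(H_i)))$. It commutes with $\pi(M_i)$, and $d_i \le \pi(q_i)$ because $p_i$ is compact. We first observe that $d_i$ behaves like $e_i$.

\begin{lem}\label{defect}
We have $d_i\pi(x)d_i = d_i\pi(E_i(x))$ for $x \in A$. Moreover, the closed span of $\pi(A)d_iK$ is invariant under $\pi(B)$.
\end{lem}

Proof: The algebra $A$ is spanned by $M_i$ and the sets $wM_i$, where $w = a_1\cdots a_n$ with $a_k \in \ker\varphi_{i_k}$ and $i_1 \ne i_2 \ne \dots \ne i_n \ne i$. Such a $w$ has $E_i(w) = 0$ and acts on $q_iH$ by concatenation. So, with $j = i_1$,
$$wq_i = q_jwq_i = \lambda_j(a_1p_j)a_2\cdots a_nq_i .$$
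It follows that $d_i\pi(w)d_i = 0$: for $j \ne i$ because $q_iq_j = 0$, and for $j = i$ because $a_1p_i$ is compact. This proves the formula. The space in the second assertion is spanned by $d_iK$ and the spaces $\pi(w)d_iK$. Each of these lies in the range of one of the mutually orthogonal projections $\pi(q_j)$, and so is invariant under all of them. $\square$

\begin{lem}\label{injective}
Suppose that $\pi(P_\xi) = 0$, and that $\Omega \in K$ satisfies $d_i\pi(A)\Omega = 0$ for every $i$. Then the von Neumann algebra $\mathcal{B}$ generated by $\pi(B)$ on $K_0 = \overline{\pi(B)\Omega}$ is injective.
\end{lem}

Proof: The vector $\Omega$ is orthogonal to the invariant subspace of Lemma \ref{defect}, so $d_iK_0 = 0$. In other words, $\K(H_i)$ acts nondegenerately on $K_0$. For each $i$ we can therefore write $K_0 = H_i \otimes L_i$, with $\pi(\lambda_i(a))$ acting as $a \otimes 1$ for $a \in \K(H_i)$, and hence also for $a \in M_i$. Thus
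$$\mathcal{B}' = \bigcap_i \, 1 \otimes \B(L_i).$$
The projections $s_i = \pi(q_i)|_{K_0} = (1-p_i)\otimes 1$ add up to $1$. Let $F_i : \B(K_0) \to 1 \otimes \B(L_i)$ be the slice map determined by $(1-s_i)F_i(X) = (1-s_i)X(1-s_i)$. Since $s_i$ commutes with $F_i(X)$, the formula
$$\sigma(X) = \sum_i s_iF_i(X)$$
defines a normal unital completely positive map on $\B(K_0)$, which fixes $\mathcal{B}'$ pointwise.

Conversely, suppose $\sigma(X) = X$. Then $s_iX = s_iF_i(X) = Xs_i$, and so also
$$(1-s_i)X = (1-s_i)X(1-s_i) = (1-s_i)F_i(X).$$
Adding, we get $X = F_i(X)$ for all $i$, that is, $X \in \mathcal{B}'$. Any point-ultraweak cluster point of the maps $\frac1n\sum_{k=1}^n\sigma^k$ is therefore a conditional expectation of $\B(K_0)$ onto $\mathcal{B}'$. So $\mathcal{B}'$ is injective, and hence so is $\mathcal{B}$. $\square$

\medskip

The last lemma of this section goes back to Popa \cite{po}; compare Lemma 2.3 of \cite{as}.

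\begin{lem}\label{control}
Let $P$ be a $\text{II}_1$ factor, and let $\alpha : P \to M_j$ and $\beta : P \to M_i$ be $*$-homomorphisms, not necessarily unital. Suppose that $y \in \alpha(1)M$ satisfies $\alpha(x)y = y\beta(x)$ for all $x \in P$. Then $y = 0$ if $j \ne i$, and $y \in M_i$ if $j = i$.
\end{lem}

Proof: If $j = i$, replace $y$ by $y - E_i(y)$, so that in both cases we must show $y = 0$. Let $\zeta_i$ be the vector representing $\tau_i$ in the positive cone of $H_i$. It commutes with $M_i$, and it is separating for $M$ since $\xi \in \overline{\zeta_iM_i}$. The vector $\eta = y\zeta_i$ satisfies $\alpha(x)\eta = \eta\beta(x)$, and it is orthogonal to $H_i$ if $j = i$.

Splitting off the first and last letters identifies the $M_j$-$M_i$ bimodule $H$ (or $H \ominus H_i$, if $j = i$) with $H_j \otimes L \otimes H_i$ for some Hilbert space $L$. View $\eta$ as a Hilbert--Schmidt operator $T : \overline{L \otimes H_i} \to H_j$. Then $TT^*$ is compact, is supported under $\alpha(1)$, and commutes with $\alpha(P)$. As $P$ has no nonzero finite-dimensional representation, $T = 0$. $\square$

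\section{Intertwining-by-bimodules}

Here we turn a finite-dimensional bimodule into a partial isometry. The method is Popa's \cite{po2}, with polar decomposition in the standard form as in \cite{as} and patching as in \cite{op} and \cite{oz}.

As a right $M_i$-module, $H$ is a multiple of $H_i$. Hence $\langle M,e_i\rangle = (JM_iJ)'$ is a semifinite factor whose corner at $e_i$ is $M_ie_i$. We normalize its trace by $\Tr(e_i) = 1$.

Recall from Chapter IX of \cite{ta} that every positive normal functional on $M'$ is given by a unique vector in the positive cone of $H$, and that this cone is invariant under $\eta \mapsto b\eta b^*$ for $b \in M$. For $\eta \in H$, let $|\eta|$ be the vector in the cone giving the same functional on $M'$ as $\eta$. The map $y|\eta| \mapsto y\eta$, $y \in M'$, defines a partial isometry $v \in M$ from $\overline{M'|\eta|}$ onto $\overline{M'\eta}$. The polar decomposition $\eta = v|\eta|$ is the only way of writing $\eta = w\rho$ with $\rho$ in the cone and $w \in M$ a partial isometry with initial space $\overline{M'\rho}$.

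\begin{prop}\label{intertwine}
Let $Q \subseteq M$ be a $\text{II}_1$ subfactor, let $N = Q' \cap M$, and let $z$ be a central projection of $N$ with $Nz$ diffuse. Suppose that $Q' \cap \langle M,e_i\rangle$ contains a nonzero projection $e \le z$ of finite trace. Then there is a nonzero partial isometry $u \in M$ with $uu^* \in N$ and $u^*Qu \subseteq M_i$, such that either $u^*u = 1$ or $uu^*$ is central in $N$.
\end{prop}

Proof: Choose an integer $n \ge \Tr(e)$ and $n \times n$ matrix units $f_{jk} \in Q$ with $\sum_k f_{kk} = 1$, and put $f = f_{11}$. As $\Tr(fe) = \Tr(e)/n \le 1$, there is $Y \in \langle M,e_i\rangle$ with $YY^* = fe$ and $Y^*Y \le e_i$. The formula $\theta(x)e_i = Y^*xY$ defines a $*$-homomorphism $\theta : fQf \to M_i$ with $xY = Y\theta(x)$. So the nonzero vector $\eta = Y\zeta_i \in fzH$ satisfies $x\eta = \eta\theta(x)$ for $x \in fQf$.

Write $\eta = v|\eta|$, so that $0 \ne vv^* \le fz$. For a unitary $x \in fQf$, consider the unitaries $a = x + 1 - f$ and $b = \theta(x) + 1 - \theta(f)$ of $M$. Then $\eta = a\eta b^* = (avb^*)(b|\eta|b^*)$, and uniqueness gives $av = vb$. Subtracting the same identity for $-x$, and using linearity, we get
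$$xv = v\theta(x) \quad \text{for all } x \in fQf.$$
In particular $vv^* \in (fQf)' \cap fMf = fN$, say $vv^* = fr$ for a projection $r \in Nz$. Also, $v^*Nv$ commutes with $\theta(fQf)$, so $v^*Nv \subseteq M_i$ by Lemma \ref{control}.

Now take a maximal family of nonzero partial isometries $a_m \in N$ with orthogonal ranges, subject to
$$a_m^*a_m \le r \quad \text{and} \quad \sum_m \tau_i(v^*a_m^*a_mv) \le \frac1n .$$
The second condition lets us choose partial isometries $c_{km} \in M_i$, $1 \le k \le n$, with $c_{km}c_{km}^* = v^*a_m^*a_mv$ and with mutually orthogonal initial projections. Then
$$u = \sum_{k,m} f_{k1}a_mvc_{km}$$
is a partial isometry with $uu^* = \sum_m a_ma_m^* \in N$ and $u^*u = \sum_{k,m}c_{km}^*c_{km}$, and
$$u^*xu = \sum_{j,k,m} c_{jm}^*\,\theta(f_{1j}xf_{k1})\,c_{km} \in M_i \quad \text{for } x \in Q.$$

Let $z_0$ be the central support of $r$ in $N$, so that $uu^* \le z_0$. Suppose that $u^*u \ne 1$ and $uu^* \ne z_0$. Then the trace inequality above is strict, and there is a nonzero partial isometry $a \in N$ with $a^*a \le r$ and $aa^* \le z_0 - uu^*$. Since $rNr$ is diffuse, we can take $\tau_i(v^*a^*av)$ as small as we like, contradicting maximality. So $u^*u = 1$ or $uu^* = z_0$. $\square$

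\section{Kurosh-Type Theorem}

We can now prove the theorem. Conditional expectations onto $Q$ are understood to be faithful, as they are in the proof in \cite{as}.

\begin{thm}\label{main}
Let $(M,\varphi)$ be the reduced free product of $\text{II}_1$ factors $M_1,\dots,M_l$ with respect to any faithful normal states. Let $Q \subseteq M$ be an injective $\text{II}_1$ subfactor with a faithful normal conditional expectation $E_Q : M \to Q$, and assume that $N = Q' \cap M$ is non-injective. Then there are an index $i$ and a nonzero partial isometry $u \in M$ with
\begin{equation}\label{goal}
uu^* \in N \quad \text{and} \quad u^*Qu \subseteq M_i,
\end{equation}
such that either $u^*u = 1$ or $uu^*$ is central in $N$. In particular, if $N$ is a factor then $u$ is an isometry or a co-isometry. In every case, $u$ extends to a partial isometry that is maximal subject to \eqref{goal}.
\end{thm}

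Proof: The last assertion follows from Zorn's lemma, since \eqref{goal} passes to increasing limits.

As $Q$ is hyperfinite, it is generated by an increasing sequence of finite groups $G_n$ of unitaries. For $T \in \B(H)$ put
$$\Psi_n(T) = \frac{1}{|G_n|}\sum_{g \in G_n} g^*Tg,$$
and let $\Psi(T)$ be the ultraweak limit of $\Psi_n(T)$ along a fixed free ultrafilter. Then $\Psi$ is a conditional expectation onto $Q'$, and $\Psi(g^*Tg) = \Psi(T)$ for $g \in \bigcup_n G_n$. It maps $M$ into itself and preserves the faithful normal state $\tau_Q \circ E_Q$, so it is normal on $M$.

By lower semicontinuity of the trace, $\Psi$ sends a positive finite rank operator to a trace class operator. The latter commutes with $Q$, and so is zero. Thus $\Psi(\K(H)) = 0$. Since $\Psi$ is $M'$-bimodular, \eqref{compact} shows that $\Psi(B)$ commutes with every $JM_jJ$. Therefore
\begin{equation}\label{range}
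\Psi(B) \subseteq Q' \cap M = N.
\end{equation}

Let $z$ be the central projection of $N$ for which $Nz$ is diffuse and $N(1-z)$ is atomic. Atomic algebras are injective, so $Nz$ is non-injective. For $x \in Mz$, the positive operator $\Psi(x^*e_ix) \in Q' \cap \langle M,e_i\rangle$ is supported under $z$, and it has finite trace, again by lower semicontinuity. If it is nonzero, Proposition \ref{intertwine} applies to one of its spectral projections and we are done. So assume that
\begin{equation}\label{vanish}
\Psi(x^*e_ix) = 0 \quad \text{for all } x \in Mz \text{ and all } i.
\end{equation}
We will reach a contradiction by showing that $Nz$ is injective.

Let $(\pi,K,\Omega)$ be the GNS representation of the positive functional
$$\omega(T) = \langle \Psi(T)z\xi, z\xi\rangle$$
on $\B(H)$, and write $\hat y = \pi(y)\Omega$. We have $\|\Omega\| \le 1$, $\hat z = \Omega$ and $\pi(\K(H)) = 0$. As $\omega$ is normal on $M$, the map $y \mapsto \hat y$ is strongly continuous on the unit ball of $M$. For $g \in \bigcup_n G_n$, the map $\hat T \mapsto \widehat{Tg}$ is a unitary of $K$ commuting with $\pi(\B(H))$, and hence with the projections $d_i$ of Section 2.

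We claim that $d_i\hat x = 0$ for all $x \in M$. Given contractions $y_1,\dots,y_m \in A$, apply the Cauchy--Schwarz inequality to the vectors $\frac1m\sum_k \pi(y_k^*)d_i\hat y_k$ and $\Omega$. With Lemma \ref{defect}, this gives
$$\Big(\frac1m\sum_k \|d_i\hat y_k\|^2\Big)^2
\le \frac1{m^2}\sum_{j,k}\big\langle d_i\pi(y_jy_k^*)d_i\hat y_k, \hat y_j\big\rangle
\le \frac1{m^2}\sum_{j,k}\big\|\pi(E_i(y_jy_k^*))\hat y_k\big\| .$$
The two outer expressions are $*$-strongly continuous in the $y_k$ on the unit ball of $M$. By Kaplansky's theorem, the inequality between them holds for all contractions $y_k \in M$.

It suffices to prove the claim for a contraction $x \in Mz$. Since $M_i$ is standard on $H_i$, there is $\eta \in H_i$ with $\|\pi(a)\hat x\| = \|a\eta\|$ for all $a \in M_i$. Taking for the $y_k$ the elements $xg$, $g \in G_n$, we obtain
$$\|d_i\hat x\|^4 \le \frac1{|G_n|}\sum_{g \in G_n}\big\|\pi(E_i(xgx^*))\hat x\big\|
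= \frac1{|G_n|}\sum_{g \in G_n}\|e_ixgx^*\eta\|
\le \big\langle \Psi_n(x^*e_ix)x^*\eta, x^*\eta\big\rangle^{1/2}.$$
By \eqref{vanish}, the right side tends to $0$ along the ultrafilter. This proves the claim.

By Lemma \ref{injective}, the von Neumann algebra $\mathcal{B}$ generated by $\pi(B)$ on $K_0 = \overline{\pi(B)\Omega}$ is injective. It remains to factor the identity map of $Nz$ through $\mathcal{B}$. Consider the subspaces
$$K_2 = \overline{\pi(N)\Omega} \ \subseteq\ K_1 = \overline{\pi(M)\Omega} = \overline{\pi(A)\Omega} \ \subseteq\ K_0 .$$
The representation of $M$ on $K_1$ is normal. So restriction to $K_1$ is a normal homomorphism of $(\pi(A)|_{K_0})''$ onto $\pi(M)|_{K_1}$. Its kernel is a direct summand, and inverting it on the complementary summand gives a $*$-homomorphism $\iota : M \to \mathcal{B}$ with $\iota(x)|_{K_1} = \pi(x)|_{K_1}$.

As $\omega|_N$ is normal with support $z$, we may identify $Nz$ with $\pi(N)|_{K_2}$. Let $C : \mathcal{B} \to \B(K_2)$ be the compression. For $T \in B$ and $a,b \in N$ we have $\omega(b^*Ta) = \omega(b^*\Psi(T)a)$, so \eqref{range} gives $C(\pi(T)|_{K_0}) = \Psi(T)z \in Nz$. Since $C$ is normal, it maps all of $\mathcal{B}$ into $Nz$. Now $C \circ \iota$ is the identity on $Nz$, and both maps are completely positive contractions. Hence $Nz$ is injective, which is the desired contradiction. $\square$

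\medskip

Let us compare the conclusion with that of \cite{as}. The proof there obtains an isometry or a co-isometry by comparing projections in $N$ as one does in a factor, and factoriality of $N$ is a hypothesis in \cite{oz}. Theorem \ref{main} gives maximality in this sense whenever $N$ is a factor, and maximality under extension for every $N$. The following example shows that one cannot ask for an isometry or a co-isometry for every $N$.

Let $M_1$ and $M_2$ be copies of $R \,\bar\otimes\, L(\mathbb{F}_2)$, where $R$ is the hyperfinite $\text{II}_1$ factor. Use the traces, or any states for which $M$ is a type III factor. Fix a projection $r \in L(\mathbb{F}_2)$ of trace $\frac12$, and put $\alpha_i(x) = x \otimes r \in M_i$ for $x \in R$ and $r_i = \alpha_i(1)$. Choose $w \in M$ with $w^*w = r_2$ and $ww^* = 1 - r_1$, and let
$$Q = \{\alpha_1(x) + w\alpha_2(x)w^* : x \in R\}.$$
The finite algebra $r_1M_1r_1 \oplus wM_2w^*$ is the range of a faithful normal expectation, and hence so is its subalgebra $Q$. By Lemma \ref{control}, $r_1Nr_1 \cong rL(\mathbb{F}_2)r$, so $N$ is non-injective. If $u$ satisfies \eqref{goal} with $i = 1$, the same lemma gives $w^*u = 0$ and then $u \in r_1M_1$. If $i = 2$, it gives $r_1u = 0$ and $w^*u \in r_2M_2$. In both cases $uu^* \ne 1$ and $\tau_i(u^*u) \le \frac12$.

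This point does not affect the uniqueness of free product decompositions, Corollary 4.4 of \cite{as}, which we deduce along the lines of \cite{oz}.

\begin{cor}
Suppose that $M$ is the reduced free product both of $M_1,\dots,M_l$ and of $P_1,\dots,P_n$, with respect to some faithful normal states, where all the $M_i$ and $P_j$ are non-prime non-injective $\text{II}_1$ factors. Then $l = n$ and, after a permutation, each $P_i$ is stably isomorphic to $M_i$.
\end{cor}

Proof: Fix $j$, write $P_j = S \,\bar\otimes\, T$ for $\text{II}_1$ factors $S$ and $T$ with $T$ non-injective, and take a hyperfinite $\text{II}_1$ subfactor $Q \subseteq S$. By Lemma \ref{control}, $N = Q' \cap M$ equals $(Q' \cap S) \,\bar\otimes\, T$, which is non-injective. Let $i$ and $u$ be given by Theorem \ref{main}. Lemma \ref{control} shows that $u^*Nu \subseteq M_i$. By comparing center-valued traces, we find a nonzero projection $s \otimes t \in N$ equivalent in $N$ to a subprojection of $uu^*$. This gives $v \in Nu$ with $vv^* = s \otimes t$ and $v^*Nv \subseteq M_i$. The algebra $v^*(sSs \otimes t)v$ commutes with $v^*(s \otimes tTt)v \subseteq M_i$, so it too lies in $M_i$. Thus $vv^* \in P_j$ and $v^*P_jv \subseteq M_i$.

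In the same way, for each $i$ there are an index $k$ and a nonzero partial isometry $w$ with $ww^* \in M_i$ and $w^*M_iw \subseteq P_k$. After cutting $v$ on the left by a projection of $P_j$ and multiplying it on the right by a unitary of $M_i$, we may assume $v^*v \le ww^*$. Then $y = vw$ conjugates a corner of $P_j$ into $P_k$, so $k = j$ and $y \in P_j$ by Lemma \ref{control}. Hence $vM_iv^* = y(w^*M_iw)y^* \subseteq P_j$, and $v$ conjugates a corner of $P_j$ onto a corner of $M_i$. By symmetry, the maps $j \mapsto i$ and $i \mapsto k$ are mutually inverse. $\square$

\end{document}
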